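\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\exc}{\operatorname{exc}}

\title{An involution for optimal active clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An active clustering algorithm recovers a hidden set partition by asking
whether two items lie in the same block. Lutz, de Panafieu, Scott and Stein
proved that, for a uniformly random partition, the algorithms that ask the
fewest questions on average are exactly the chordal ones. We prove this with
a single involution, which also gives the minimum in closed form. We then give
short proofs of their two companion theorems. A product over the roots of the
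chromatic polynomial shows that the number of queries has the same distribution
for all chordal algorithms. The same identity yields both of their formulas
for this distribution and its Gaussian limit law.
\end{abstract}

\section{Introduction}

One way to label training data is to show an expert two items at a time and
ask whether they belong together. Expert time is costly, so the pairs should be
chosen with care, in the light of earlier answers. A strategy for choosing them
is an \emph{active clustering algorithm}, or \emph{AC algorithm}.

Lutz, de Panafieu, Scott and Stein~\cite{LPSS} determined the best strategies
when all partitions of the items are equally likely. Their main theorem says
that an algorithm is optimal on average precisely when the graph recording its
knowledge always stays chordal. They also showed that all such algorithms have
the same distribution of the number of queries, and they found this
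distribution and its limit.

We give simpler proofs of all three results. For the main theorem, we mark
certain queries, with multiplicity, so that the total number of marks does not
depend on the algorithm. An involution shows that exactly half of the marks
fall on negative answers, and the lower bound follows. The statements are in
Section~\ref{sec:results} and complete proofs are in Section~\ref{sec:proofs},
where Section~\ref{sec:optimal} alone proves the main theorem. No result
of~\cite{LPSS} is assumed.

\paragraph{Related works.}
The only earlier proofs we know are those of~\cite{LPSS}. There, queries are
divided into core, productive and excessive ones, and the main task is to show
that the expected number of productive queries is the same for all algorithms.
This is done by fixing the number of blocks, conditioning on the union of two
blocks, comparing the resulting two-block model with independent fair coins,
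and analyzing the coin model by induction along the run. Our involution
replaces this entire chain. We keep from~\cite{LPSS} the idea of looking at two
blocks at a time, the notion of an excessive query, and the use of an induced
four-cycle in the equality case (their Lemmas~10 and~11).

The involution is a Kempe interchange~\cite{Kempe}. The count that goes with
it is the one used to bound the number of edges of a uniquely colorable graph.
Liu and Mukherjee~\cite{LM} applied that bound, due to Truszczy\'nski and to Xu,
to show that the optimal worst-case cost on partitions of $n$ items into $k$
blocks is $kn-\binom{k+1}{2}$. The same number appears below with a factor $1/2$.

In~\cite{LPSS}, equality of the distributions is proved by exchanging queries,
with the help of six structural lemmas on chordal graphs. The exact formulas
come from a differential equation, and the limit law from the Laplace method
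and a $q$-analog of Stirling's formula. We deduce all of these from
identity~\eqref{eq:product} below. It is a form of Carlitz's expansion for the
$q$-Stirling numbers~\cite{Carlitz}; our point is that every chordal algorithm
satisfies it. That chromatic polynomials of chordal graphs have integer roots
is classical, and $q$-analogs of this factorization occur, for instance,
in~\cite{OPY}. The passage to a Dobi\'nski formula follows Rota~\cite{Rota} and
Milne~\cite{Milne}. For the limit law we use Stam's urn model~\cite{Stam}, as
Chern, Diaconis, Kane and Rhoades~\cite{CDKR} did for other statistics of set
partitions.

\section{Our results}\label{sec:results}

Fix a set of $n\ge1$ items. It has $B_n$ partitions, where $B_n$ is the Bell
number. Sums over $P$ range over these partitions, and $|P|$ is the number of
blocks of $P$.

The knowledge of an AC algorithm is recorded by its \emph{aggregated graph}
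$G$, whose vertices are disjoint sets of items. Initially the vertices are the
$n$ singletons and there are no edges. A \emph{query} is a pair $uv$ of distinct
nonadjacent vertices; any other comparison has a known answer. A negative answer
adds an edge, giving $G+uv$. A positive answer gives $G/uv$, in which $u$ and $v$
are replaced by the vertex $u\cup v$ with neighborhood $N(u)\cup N(v)$. The
algorithm stops when the graph is complete. Its \emph{complexity} $X(P)$ is the
number of queries it makes on input $P$.

We identify an algorithm with its decision tree. The inputs that reach a node
with graph $G$, called its \emph{realizations}, are those consistent with the
answers so far. They are exactly the partitions obtained by grouping the
vertices of $G$ into independent sets. In particular, every node is reached by
some input, and the leaves correspond bijectively to the partitions.

A \emph{hole} is an induced cycle of length at least four. A graph without holes
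is \emph{chordal}, and so is an algorithm all of whose aggregated graphs are
chordal. An example is the \emph{clique algorithm}, which takes the items in
turn and compares each with the blocks found so far, until it gets a positive
answer or runs out of blocks. Its graphs consist of a clique, at most one further
vertex, and isolated vertices, so they have no holes.

The following is the main theorem of~\cite{LPSS} (Theorem~2 there), with the
value of the minimum added.

\begin{theorem}\label{th:optimal}
For a uniformly random partition of $n$ items, the AC algorithms of minimal
average complexity are exactly the chordal ones. The minimum is
\[
  \frac{(2n+5)B_n+(2n-3)B_{n+1}-B_{n+2}}{4B_n}.
\]
\end{theorem}

A randomized algorithm is a mixture of decision trees, so it is optimal exactly
when its tree is chordal with probability one.

For an integer $j$, let $[j]_q=(1-q^j)/(1-q)$, with $[j]_1=j$. The next
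statement contains Theorem~3 of~\cite{LPSS}.

\begin{theorem}\label{th:distribution}
Every chordal algorithm satisfies, for all integers $m\ge0$ and all real $q>0$,
\begin{equation}\label{eq:product}
  \sum_P q^{X(P)}\prod_{j=0}^{|P|-1}\bigl(q\,[m-j]_q\bigr)
  =\bigl(q\,[m]_q\bigr)^n .
\end{equation}
Consequently, the distribution of $X(P)$ for uniformly random $P$ is the same
for all chordal algorithms.
\end{theorem}

Finally, we recover Theorem~4 of~\cite{LPSS}. Put
\[
  [m]_q!=\prod_{j=1}^m[j]_q,\qquad
  (a;q)_j=\prod_{i=0}^{j-1}(1-aq^i),\qquad
  e_q(z)=\sum_{m\ge0}\frac{z^m}{[m]_q!},
\]
and let $w=W(n)$ be the positive solution of $we^w=n$.

\begin{theorem}\label{th:limit}
Let $X_n=X(P)$ for a chordal algorithm and a uniformly random partition $P$ of
$n$ items. Then $\E\,q^{X_n}$ is equal to
\[
  \frac1{B_n}\Bigl(\frac q{1-q}\Bigr)^n\sum_{j=0}^n\binom nj(-1)^j
  \Bigl(\frac{1-q}q;q\Bigr)_j
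  \qquad\text{and to}\qquad
  \frac1{B_n\,e_q(1/q)}\sum_{m\ge0}\frac{[m]_q^n}{[m]_q!}\,q^{n-m},
\]
for $q\ne0,1$ and for $q>1/2$ respectively. Moreover, $(X_n-E_n)/\sigma_n$ tends
in distribution to a standard Gaussian variable, where
\[
  E_n=\frac{2w-1}4\,e^{2w},\qquad
  \sigma_n=\frac13\sqrt{\frac{3w^2-4w+2}{w+1}\,e^{3w}} .
\]
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:optimal}}\label{sec:optimal}

For a set $S$ of items, let $G[S]$ be the subgraph induced by the vertices
contained in $S$. A query $uv$ made at $G$ is \emph{excessive} for the input $P$
if $u$ and $v$ lie in different blocks $A,B$ of $P$ but in the same component of
$G[A\cup B]$. Let $\exc(P)$ be the number of excessive queries on input $P$.

\begin{lemma}\label{lem:count}
Writing $k=|P|$, every AC algorithm satisfies
\begin{equation}\label{eq:count}
  \sum_P X(P)=\sum_P\left(n-k+\frac12\left(kn-\binom{k+1}2\right)\right)
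  +\sum_P\exc(P).
\end{equation}
\end{lemma}

\begin{proof}
The \emph{classes} of $P$ are its $k$ blocks together with the empty set. A
\emph{link} is a triple $(P,\{A,B\},\nu)$, where $A,B$ are distinct classes of
$P$, and $\nu$ is a node reached by $P$ whose query joins two different
components of $G[A\cup B]$, with $G$ the graph at $\nu$.

During the run on $P$, the number of components of $G[A\cup B]$ falls from
$|A|+|B|$ to $1$. It drops by one at each link with this $P$ and $\{A,B\}$, and
is otherwise unchanged. Thus the number of links with input $P$ is
\[
  \sum_{\{A,B\}}\bigl(|A|+|B|-1\bigr)=kn-\binom{k+1}2 .
\]

Given a link with query $uv$, let $C$ be the set of items in the component of
$v$ in $G[A\cup B]$. Exchange the two classes on $C$, replacing $A$ and $B$ by
the symmetric differences $A\triangle C$ and $B\triangle C$. These are again
independent in $G$, and at most one is empty. So they are two classes of a
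partition $P'$ that agrees with $P$ outside $A\cup B$ and also reaches $\nu$.
Their union is still $A\cup B$, so
$(P',\{A\triangle C,B\triangle C\},\nu)$ is a link, and repeating the exchange
restores the original one. As $v$ changes class and $u$ does not, this
involution reverses the answer at $\nu$. Hence exactly half of all links have a
negative answer.

On input $P$, a negative query between blocks $A$ and $B$ can give a link only
for the pair $\{A,B\}$, and it does so unless it is excessive. The total number
of negative answers is therefore half the number of links plus
$\sum_P\exc(P)$. Finally, each positive answer removes one vertex, so $P$
receives $n-k$ of them.
\end{proof}

\begin{lemma}\label{lem:equality}
An AC algorithm is chordal if and only if $\exc(P)=0$ for every $P$.
\end{lemma}

\begin{proof}
If $uv$ is excessive, a shortest $u$--$v$ path in the bipartite graph
$G[A\cup B]$ is induced and has odd length at least three. The negative answer
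closes it into a hole.

Conversely, a non-chordal algorithm makes a query $uv$ at a chordal graph $G$
such that $G+uv$ or $G/uv$ has a hole. In both cases $G+uv$ has one. Indeed, a
hole of $G/uv$ consists of the merged vertex and a path $x_1\dots x_r$, and this
path forms a hole of $G+uv$ with a shortest $x_r$--$x_1$ path having its
interior in $\{u,v\}$. So some negative answer closes a hole, that is, adds its
last edge.

Take a shortest hole closed by a negative answer anywhere in the tree. If its
length is at least five, follow negative answers until it gets its first chord,
which must happen because the final graph is complete. That chord closes a
shorter hole, a contradiction. So some query $uv$ joins the ends of an induced
path $u,a,b,v$. This query is excessive for the realization whose blocks are
$u\cup b$, $a\cup v$ and each of the remaining vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:optimal}]
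On the right of~\eqref{eq:count}, the first sum does not depend on the
algorithm. The second is nonnegative and, by Lemma~\ref{lem:equality}, vanishes
exactly for chordal algorithms. These exist, so they are exactly the optimal
ones. Adding one or two items to a partition gives $B_{n+1}=\sum_P(k+1)$ and
$B_{n+2}=\sum_P(k^2+2k+2)$. The first sum therefore equals
$\frac14\bigl((2n+5)B_n+(2n-3)B_{n+1}-B_{n+2}\bigr)$.
\end{proof}

\paragraph{Equivalent definitions.}
Two other descriptions of chordal algorithms are given in~\cite{LPSS}: no
aggregated graph has an induced four-cycle; and $N(u)\cap N(v)$ separates $u$
from $v$ at every query $uv$. The path $u,a,b,v$ above shows that a non-chordal
algorithm violates both. A chordal algorithm clearly satisfies the first. It
satisfies the second because a shortest $u$--$v$ path avoiding $N(u)\cap N(v)$
would give a hole in $G+uv$.

\subsection{Proof of Theorem~\ref{th:distribution}}

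Let $\chi_G(x)$ be the chromatic polynomial, which counts the proper colorings
of $G$ with $x$ colors.

\begin{lemma}\label{lem:roots}
If a chordal algorithm makes the query $uv$ at $G$, and $d=|N(u)\cap N(v)|$, then
\[
  \chi_G(x)=(x-d)\,\chi_{G/uv}(x)
  \qquad\text{and}\qquad
  \chi_{G+uv}(x)=(x-d-1)\,\chi_{G/uv}(x).
\]
\end{lemma}

\begin{proof}
We have just seen that $D=N(u)\cap N(v)$ separates $u$ from $v$. It is a clique,
since two nonadjacent vertices of $D$ would form a hole with $u$ and $v$. Take a
proper coloring of $G$ in which $u$ and $v$ have the same color $\alpha$; there
are $\chi_{G/uv}(x)$ of these, over all $\alpha$. Choose one of the $x-d$ colors
$\beta$ absent from $D$, and exchange $\alpha$ and $\beta$ on the component of
$v$ in $G-D$. The result is proper, as neither color occurs on $D$. Every proper
coloring of $G$ arises exactly once: its colors at $u$ and $v$ determine
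$\alpha$ and $\beta$, and the exchange can be undone. The colorings of $G+uv$
are those with $\beta\ne\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:distribution}]
The initial chromatic polynomial is $x^n$. By Lemma~\ref{lem:roots}, each answer
either deletes a factor $x-d$ or changes it to $x-d-1$. So at every node,
$\chi_G(x)=\prod_i(x-d_i)$ for a unique multiset of integers $d_i$. Define
\[
  F(G)=\prod_i\bigl(q\,[m-d_i]_q\bigr).
\]
Since $[m-d]_q=1+q\,[m-d-1]_q$, Lemma~\ref{lem:roots} gives
\[
  F(G)=q\,F(G/uv)+q\,F(G+uv)
\]
at every query. Expand this relation from the root to the leaves. The root has
value $(q[m]_q)^n$. The leaf of $P$ is at depth $X(P)$, and its graph is
complete, with chromatic roots $0,1,\dots,|P|-1$. This
proves~\eqref{eq:product}.

The product in~\eqref{eq:product} vanishes for $|P|>m$ and is positive for
$|P|=m$. Taking $m=1,\dots,n$ in turn therefore determines each polynomial
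$\sum_{|P|=m}q^{X(P)}$, without reference to the algorithm.
\end{proof}

\subsection{Proof of Theorem~\ref{th:limit}}

\paragraph{Exact expressions.}
For $q>1/2$, the series $e_q(1/q)$ converges by the ratio test.
Multiply~\eqref{eq:product} by $q^{-m}/[m]_q!$ and sum over $m$. All terms are
nonnegative, and we get
\[
  \sum_{m\ge0}\frac{[m]_q^n}{[m]_q!}\,q^{n-m}
  =\sum_Pq^{X(P)}\sum_{m\ge|P|}\frac{q^{|P|-m}}{[m-|P|]_q!}
  =e_q(1/q)\sum_Pq^{X(P)} .
\]
This is the second expression. For $1/2<q<1$, expanding $(1-q^m)^n$ turns the
left side into
\[
  \Bigl(\frac q{1-q}\Bigr)^n\sum_{j=0}^n\binom nj(-1)^j\,e_q(q^{j-1}).
\]
Comparing coefficients gives $e_q(qz)=(1-(1-q)z)\,e_q(z)$, and hence
$e_q(q^{j-1})=\bigl(\frac{1-q}q;q\bigr)_j\,e_q(1/q)$. This proves the first
expression on an interval, and so for all $q\ne0,1$, as both sides are rational
functions.

\paragraph{Reduction to independent variables.}
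Let $P$ be uniform, let $Z$ be Poisson with mean $1$, and let $U_j$ be uniform
on $\{1,\dots,j\}$ for $j\ge1$, all independent. Set
\[
  M=|P|+Z,\qquad R=U_{Z+1}+\dots+U_M .
\]
For a partition $Q$ with $k$ blocks,
\[
  \Prob(P=Q,\ M=m)=\frac{m(m-1)\cdots(m-k+1)}{e\,B_n\,m!}.
\]
By~\eqref{eq:product} at $q=1$, we have $p_m:=\Prob(M=m)=m^n/(eB_n\,m!)$, which
is Stam's distribution. Since $\E\,q^{U_j}=q[j]_q/j$,
dividing~\eqref{eq:product} by $m^n$ gives
\[
  \E\bigl(q^{X_n+R}\mid M=m\bigr)=\bigl(q[m]_q/m\bigr)^n\qquad(m\ge1).
\]
Thus, given $M=m$, the variable $X_n+R$ is distributed as a sum of $n$
independent uniform variables on $\{1,\dots,m\}$.

\paragraph{Limit law.}
Put $\lambda=e^w=n/w$ and $\tau=\lambda/\sqrt n=\sqrt n/w$. We first check the
known fact (see~\cite{Harper,CDKR}) that $T=(M-\lambda)/\tau$ tends to a
standard Gaussian. The sequence
\[
  r_m=\log(p_{m+1}/p_m)=n\log(1+1/m)-\log(m+1)
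\]
is decreasing. For $m=\lambda+t\tau=\lambda(1+t/\sqrt n)$, uniformly for
bounded $t$,
\[
  r_m=\frac{w}{1+t/\sqrt n}-w+O(n^{-1/2})=-\frac{t+o(1)}\tau .
\]
Summing shows that
$f_n(t)=p_{\lfloor\lambda+t\tau\rfloor}/p_{\lfloor\lambda\rfloor}$ tends to
$e^{-t^2/2}$ locally uniformly. For large $n$, monotonicity gives
$r_m\le-1/(2\tau)$ when $m\ge\lambda+\tau$ and $r_m\ge1/(2\tau)$ when
$1\le m\le\lambda-\tau$. Hence $f_n(t)=O(e^{-|t|/2})$ uniformly. By dominated
convergence, $f_n/\int f_n$ tends in $L^1$ to the standard Gaussian density. Now
$f_n/\int f_n$ is the density of $T$ plus an independent uniform variable on
$[0,1/\tau)$, and $\tau\to\infty$, so the fact follows.

Next let $Y=\bigl(X_n+R-n(M+1)/2\bigr)/(M\sqrt n)$. Given $M=m$, this is
distributed as $n^{-1/2}$ times a sum of $n$ independent copies of a centered
variable bounded by $1$, with variance $(1-m^{-2})/12$. So for fixed real $s$,
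\[
  \E(e^{isY}\mid M=m)
  =\Bigl(1-\frac{s^2(1-m^{-2})}{24n}+O(n^{-3/2})\Bigr)^n
  \longrightarrow e^{-s^2/24}
\]
uniformly in $m\ge\lambda/2$. Since $M/\lambda\to1$ in probability, $(Y,T)$ tends
to a pair of independent centered Gaussians with variances $1/12$ and $1$.
Therefore
\[
  \frac{X_n+R-n\lambda/2}{\lambda\sqrt n}
  =\frac M\lambda\,Y+\frac T2+\frac1{2\tau}
\]
tends to a centered Gaussian with variance $1/12+1/4=1/3$.

It remains to remove $R$. Given $M$, the sum $U_1+\dots+U_M$ has mean $M(M+3)/4$
and variance at most $M^3$. It differs from $R$ by at most $Z^2$. As
$M=\lambda+\tau T$ and $\tau=o(\sqrt\lambda)$, Chebyshev's inequality shows that
$(R-\lambda^2/4)/\lambda^{3/2}$ is bounded in probability. Since
$\lambda^{3/2}=o(\lambda\sqrt n)$, we may replace $R$ by $\lambda^2/4$ in the
limit above. Finally,
\[
  \frac{n\lambda}2-\frac{\lambda^2}4=E_n
  \qquad\text{and}\qquad
  \frac{n\lambda^2}3=\frac{we^{3w}}3\sim\sigma_n^2,
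\]
which completes the proof. \qed

\section{Conclusion}

Both combinatorial arguments exchange two classes on one side of a query. For
an arbitrary algorithm, the exchange pairs positive with negative answers and
shows that the average loss against the optimum is the average number of
excessive queries. For a chordal algorithm, it shows that a query affects just
one root of the chromatic polynomial, which fixes the whole distribution.

\paragraph{Open problems.}
It is conjectured in~\cite{LPSS} that the clique algorithm, trying larger blocks
first, is optimal when the items choose their classes independently from a fixed
distribution. We do not address this conjecture. Our involution changes block
sizes, so it does not preserve the probability of an input when the class
probabilities are unequal. It would be interesting to find a weighted form of
Lemma~\ref{lem:count} for that model.

\end{document}
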